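\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cA{\mathscr{A}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\pP{\mathbb{P}}
\newcommand\M{\mathbf{M}}
\newcommand\barn{{\bar n}}
\newcommand\hatc{{\hat c}}
\newcommand\hatd{{\hat d}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\Kot{Kot\v{e}\v{s}ovec}

\begin{document}

\title[The square-board coefficient theorem]{The $q$-Queens Problem on the Square Board:\\ A Short Proof of the Coefficient Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

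\begin{abstract}
Chaiken, Hanusa, and Zaslavsky determined the form of the quasipolynomial that counts nonattacking placements of $q$ queens, or other riders, on an $n\times n$ board. Suitably normalized, its coefficients are polynomials in $q$ with explicit first and last terms, and the three highest coefficients do not depend on $n$.

We give a short proof of their whole theorem, quoting only Ehrhart's theorem on rational polytopes. The method is to count configurations up to translation. This reduces the two-piece problem to summing a quadratic. It also shows that the number of attacking configurations is a convex function of $n$, which forces the highest coefficients to be constant. The same convexity gives the exact period of the fourth coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In how many ways can $n$ queens stand on an $n\times n$ chessboard with no two attacking? The question becomes more tractable if the number of pieces, $q$, is held fixed while the board grows. This is the $q$-Queens Problem. Guided by the formulas of \Kot\ \cite{Kot}, Chaiken, Hanusa, and Zaslavsky studied it for all \emph{riders}, the pieces that move any distance in certain fixed directions. In Part~I of their series \cite{I} they proved that the number of nonattacking placements of a rider $\pP$ is a quasipolynomial,
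\[
u_\pP(q;n)=\gamma_0n^{2q}+\gamma_1n^{2q-1}+\cdots+\gamma_{2q},
\]
and that $q!\gamma_i$ is a polynomial in $q$. The main result of Part~II \cite{II} is the Square-Board Coefficient Theorem. It gives a formula for that polynomial, evaluates its first and last terms, bounds its period in $n$, and shows that $\gamma_0,\gamma_1,\gamma_2$ are independent of $n$. We prove all of this as Theorem~\ref{T:main}. (Numbers such as II.5.1 refer to the arXiv versions of the two parts.)

The original proof is spread over both parts. From Part~I it takes the theory of inside-out polytopes \cite{IOP}, the polynomiality theorem (Theorem~I.4.2), and a product rule and special values for a M\"obius function. Part~II dissects the border of the board into rectangles to tabulate the lengths of all lines of a given slope (Lemma~II.3.1), sums their squares, and then works through types of subspace and their automorphism groups. The closest later work we know is by Bogart and Woods \cite{BW}, who recast the argument of Part~I within a general schema for two-parameter counting functions.

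\medskip
Our proof rests on one observation: a configuration of width $X$ and height $Y$ can be slid into $(n-X)(n-Y)$ positions on the board, provided it fits at all. For two pieces this replaces the table of line lengths by a single sum (Section~\ref{two}). For any number of pieces it implies convexity in $n$, and so the constancy of $\gamma_1$ and $\gamma_2$, without evaluating anything (Section~\ref{convex}). The rest is inclusion--exclusion over sets of equations (Section~\ref{form}). The leading term in $q$ comes from counting perfect matchings, and the last term comes from setting $q=2$. M\"obius functions and automorphism groups enter only to put one formula into its published form; none is computed.

The plan of applying Ehrhart's theorem term by term and grouping terms by the pieces they involve is that of Part~I; see also \cite{BW}. Counting translates by a bounding box is folklore. Taking differences to show that coefficients of a quasipolynomial are constant is also a known device (see \cite[Section~3]{Put}, and \cite{BOP} for monotone quasipolynomials). What we contribute is the use of translation and convexity in this problem, and the shorter proof that results.

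Section~\ref{last} finds the period of $\gamma_3$ and lists a few questions. A dictionary of notation is appended.

\section{Preliminaries}\label{prelim}

Throughout, $n$ and $q$ are positive integers, $[n]:=\{1,\ldots,n\}$, $t_+:=\max(t,0)$, and $(q)_\kappa:=q(q-1)\cdots(q-\kappa+1)$. A \emph{quasipolynomial} is a finite sum $\sum_j e_j(n)n^j$ with periodic coefficients $e_j$. Its values determine its coefficients, and its \emph{period} is the least common multiple of their least periods.

\subsection{Pieces and configurations}

A rider $\pP$ is specified by a finite nonempty set $\M$ of \emph{basic moves} $m=(c,d)\in\bbZ^2$, with $\gcd(c,d)=1$ and no two moves parallel. A \emph{configuration} assigns a position $z_h=(x_h,y_h)\in\bbZ^2$ to each of finitely many labelled pieces. Pieces $g\ne h$ \emph{attack} along $m$ if $z_h-z_g\in\bbZ m$, that is, if
\begin{equation}\label{E:attack}
d(x_h-x_g)=c(y_h-y_g).
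\end{equation}
In particular, pieces on the same square attack. Let $o_\pP(q;n)$ be the number of nonattacking configurations of $q$ labelled pieces on the board $[n]^2$. The number for unlabelled pieces is $u_\pP(q;n)=o_\pP(q;n)/q!$.

A configuration has \emph{width} $X:=\max x_h-\min x_h$ and \emph{height} $Y:=\max y_h-\min y_h$. A translate of it lies on the board exactly when $1\le\min x_h\le n-X$ and $1\le \min y_h\le n-Y$. So the number of its integral translates on the board is
\begin{equation}\label{E:slide}
(n-X)_+(n-Y)_+ .
\end{equation}

\subsection{Systems of equations}

Let $\cA^q$ be the set of equations \eqref{E:attack}, one for each pair $\{g,h\}\subseteq[q]$ and each $m\in\M$. No two are proportional. A \emph{system} is a subset $S\subseteq\cA^q$. Write $\kappa=\kappa(S)$ for the number of pieces it involves and $\nu=\nu(S)$ for its rank. Let $\alpha(S;n)$ be the number of configurations of those $\kappa$ pieces on the board that satisfy $S$. The empty system has $\kappa=\nu=0$ and $\alpha=1$.

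The one result we quote is \emph{Ehrhart's theorem} \cite{Ehr}, \cite[Section~4.6]{EC1}: if $\cP\subset\bbR^N$ is a convex polytope of dimension $D$ with rational vertices, then $|t\cP\cap\bbZ^N|$ is given, for all integers $t\ge0$, by a quasipolynomial in $t$ of degree $D$.

The real solutions of a nonempty system $S$ in $[0,1]^{2\kappa}$ form such a polytope $\cP$. It contains the center of the cube, so its dimension is $2\kappa-\nu$. Moving every piece by $(-1,-1)$ shows that $\alpha(S;n)=|(n-1)\cP\cap\bbZ^{2\kappa}|$. Hence every system has
\begin{equation}\label{E:ehrhart}
\alpha(S;n)=\sum_{j=0}^{2\kappa-\nu}\bar\gamma_j(S)\,n^{2\kappa-\nu-j}
\end{equation}
with each $\bar\gamma_j(S)$ periodic in $n$. We set $\bar\gamma_j(S):=0$ for all other $j$.

\begin{lem}\label{L:rank}
A nonempty system has $\kappa/2\le\nu\le2\kappa-2$. If $\kappa=2\nu$, it consists of $\nu$ equations on disjoint pairs of pieces.
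\end{lem}

\begin{proof}
Putting all the pieces at any one point solves the system, so $2\kappa-\nu\ge2$. Now choose $\nu$ independent equations in it. The others are linear combinations of these and involve no further pieces, so $\kappa\le2\nu$. If equality holds, the chosen equations are on disjoint pairs. A combination with two or more nonzero coefficients then involves at least four pieces, so the system contains no other equation.
\end{proof}

\subsection{Subspaces and types}

The following language is needed only to state the theorem as it appears in \cite{II}. Let $\cL(\cA^q)$ be the set of solution spaces $\cU(S)\subseteq\bbR^{2q}$, ordered by reverse inclusion, with least element $\hat0=\bbR^{2q}$ and M\"obius function $\mu$. Systems with the same solution space $\cU$ have the same linear span. They therefore involve the same pieces and have the same rank and counting function, so we may write $\alpha(\cU;n)$ and $\bar\gamma_j(\cU)$. The symbol $\cU_\kappa^\nu$ denotes a subspace that involves $\kappa$ pieces and has codimension $\nu$.

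Whitney's formula says that
\begin{equation}\label{E:whitney}
\mu(\hat0,\cU)=\sum_{S:\ \cU(S)=\cU}(-1)^{|S|}.
\end{equation}
To check it, sum the right side over all subspaces in the interval $[\hat0,\cU]$. The result is $\sum(-1)^{|S|}$ over all sets of equations that hold on $\cU$, which is $1$ if $\cU=\hat0$ and $0$ otherwise. That is the recursion defining $\mu$.

The \emph{type} $[\cU]$ is the class of $\cU$ under relabelling of pieces, uninvolved pieces being ignored. The group $\Aut(\cU)$ consists of the permutations of the involved pieces that preserve $\cU$. Both $\alpha(\cU;n)$ and, by \eqref{E:whitney}, $\mu(\hat0,\cU)$ depend only on the type.

\section{Two Pieces}\label{two}

For $m=(c,d)\in\M$ put $\hatc:=\min(|c|,|d|)$ and $\hatd:=\max(|c|,|d|)$, and let $\barn\in\{0,\ldots,\hatd-1\}$ be the residue of $n$ modulo $\hatd$. Let $\alpha^m(n)$ count the ordered pairs of squares that attack along $m$.

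\begin{prop}\label{P:two}
We have $A_1(n):=\sum_{m\in\M}\alpha^m(n)=a_{10}n^3+a_{12}n+a_{13}$, where
\begin{gather*}
a_{10}=\sum_{m\in\M}\frac{3\hatd-\hatc}{3\hatd^2},\qquad
a_{12}=\sum_{m\in\M}\frac{\hatc\hatd^2+3(\hatd-\hatc)\barn(\hatd-\barn)}{3\hatd^2},\\
a_{13}=-\sum_{m\in\M}\frac{\hatc\,\barn(\hatd-\barn)(\hatd-2\barn)}{3\hatd^2}.
\end{gather*}
Moreover,
\begin{equation}\label{E:two}
2u_\pP(2;n)=n^4-a_{10}n^3+(|\M|-1)n^2-a_{12}n-a_{13}.
\end{equation}
\end{prop}

\begin{proof}
Fix $m$, write $c,d$ for $\hatc,\hatd$, and let $k:=\lfloor n/d\rfloor$. Up to translation, a pair attacking along $m$ is $(0,tm)$ for a unique $t\in\bbZ$. By \eqref{E:slide},
\begin{align*}
\alpha^m(n)&=\sum_{t=-k}^{k}(n-c|t|)(n-d|t|)\\
&=(2k+1)n^2-(c+d)k(k+1)n+\tfrac13cd\,k(k+1)(2k+1).
\end{align*}
Put $s:=d-2\barn$ and $w:=\barn(d-\barn)$, so that $s^2=d^2-4w$. Since $dk=n-\barn$, we have $d(2k+1)=2n+s$ and $d^2k(k+1)=n^2+sn-w$. Substituting,
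\begin{align*}
3d^2\alpha^m(n)&=3d(n^3+wn)+c(n^2+sn-w)(s-n)\\
&=(3d-c)n^3+\big[cd^2+3(d-c)w\big]n-csw .
\end{align*}
Divide by $3d^2$ and sum over $m$ to get $A_1(n)$.

Finally, $A_1(n)$ counts each attacking pair of distinct squares once and each of the $n^2$ coincident pairs $|\M|$ times. Thus $o_\pP(2;n)=n^4-A_1(n)+(|\M|-1)n^2$, which is \eqref{E:two}.
\end{proof}

For the queen, $|\M|=4$, $a_{10}=10/3$, $a_{12}=2/3$, and $a_{13}=0$. Equation~\eqref{E:two} then gives the classical count $\frac12n^4-\frac53n^3+\frac32n^2-\frac13n$.

\section{Convexity and Constant Coefficients}\label{convex}

Equation~\eqref{E:slide} also restricts how periodic a count can be.

\begin{prop}\label{P:convex}
Let $T$ be a set of configurations of a fixed positive number of pieces, closed under integral translation, and let $f(n)$ count its members on $[n]^2$. If $f$ is a quasipolynomial of degree at most $D$, then its coefficients of $n^D$ and $n^{D-1}$ are constant.
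\end{prop}

\begin{proof}
The function $f(n)$ is the sum of \eqref{E:slide} over the translation classes in $T$, and for each $n$ only finitely many terms are nonzero. Each term is convex in $n$, being a product of two nonnegative, nondecreasing convex functions. Therefore
\[
\Delta^2f(n):=f(n+1)-2f(n)+f(n-1)\ge0\qquad(n\ge2).
\]

Suppose the highest term of $f$ with a nonconstant coefficient is $e(n)n^j$, with $j\ge D-1$. The higher terms form a polynomial, whose second difference is $O(n^{D-2})$, and the lower terms are $O(n^{j-1})$. Hence
\[
\Delta^2f(n)=\big(\Delta^2e(n)\big)\,n^j+O(n^{j-1}).
\]
Since $e$ is periodic and nonconstant, it has a maximum followed by a smaller value. There $\Delta^2e<0$, and the same negative value recurs throughout a residue class. For large $n$ in that class $\Delta^2f(n)<0$, a contradiction.
\end{proof}

\section{The Form of the Coefficients}\label{form}

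We can now state and prove Theorem~II.5.1. The quantities $a_{10},a_{12},a_{13}$ are those of Proposition~\ref{P:two}.

\begin{thm}[Square-Board Coefficient Theorem \cite{II}]\label{T:main}
For every rider $\pP$ and every $q\ge1$, the function $u_\pP(q;n)$ is a quasipolynomial $\sum_i\gamma_in^{2q-i}$, where $\gamma_i=0$ for $i>2q$. Its coefficients have the following properties.
\begin{enumerate}[\rm(a)]
\item The coefficients $\gamma_0,\gamma_1,\gamma_2$ are independent of $n$. We have $q!\gamma_0=1$ and $q!\gamma_1=-(q)_2\,a_{10}/2$.

\item For $i\ge1$,
\begin{equation}\label{E:poly}
q!\gamma_i=\sum_{\kappa=2}^{2i}(q)_\kappa\,\bar\theta_{i,\kappa},
\end{equation}
where $\bar\theta_{i,\kappa}$ is periodic in $n$, is independent of $q$, and is given by
\begin{equation}\label{E:types}
\bar\theta_{i,\kappa}=\sum_{\nu=\lceil\kappa/2\rceil}^{\min(i,2\kappa-2)}\ \sum_{[\cU_\kappa^\nu]}\frac{\mu(\hat0,\cU_\kappa^\nu)}{|\Aut(\cU_\kappa^\nu)|}\,\bar\gamma_{i-\nu}(\cU_\kappa^\nu).
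\end{equation}
The inner sum is over all types with $\kappa$ pieces and codimension $\nu$.

\item We have $\bar\theta_{i,2i}=(-a_{10}/2)^i/i!$. Thus $q!\gamma_i$ is a polynomial in $q$ of degree exactly $2i$.

\item For $i=1,2,3,4$, the value of $\bar\theta_{i,2}$ is, respectively,
\[
-\frac{a_{10}}2,\qquad \frac{|\M|-1}2,\qquad -\frac{a_{12}}2,\qquad -\frac{a_{13}}2 .
\]
For $i>4$ it is $0$.

\item The period of $\gamma_i$ divides the least common multiple of the periods of $\alpha(\cU;n)$ over all $\cU\in\cL(\cA^q)$ of codimension at most $i$.
\end{enumerate}
\end{thm}

Part~II restricts the sum in \eqref{E:types} to types that occur in $\cL(\cA^q)$. This does not change \eqref{E:poly}, because $(q)_\kappa=0$ for $\kappa>q$.

\begin{proof}
By inclusion--exclusion,
\[
o_\pP(q;n)=\sum_{S\subseteq\cA^q}(-1)^{|S|}\,\alpha(S;n)\,n^{2q-2\kappa(S)}.
\]
By \eqref{E:ehrhart} this is a quasipolynomial, and its coefficient of $n^{2q-i}$ is
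\begin{equation}\label{E:master}
q!\gamma_i=\sum_{S\subseteq\cA^q:\ \nu(S)\le i}(-1)^{|S|}\,\bar\gamma_{i-\nu(S)}(S).
\end{equation}
This proves (e). The empty system contributes $1$ when $i=0$ and nothing otherwise, so $q!\gamma_0=1$.

\medskip\noindent\textbf{Constancy.}
The attacking configurations are closed under translation, and the number on the board is
\[
n^{2q}-o_\pP(q;n)=-q!\big(\gamma_1n^{2q-1}+\gamma_2n^{2q-2}+\cdots\big).
\]
By Proposition~\ref{P:convex}, $\gamma_1$ and $\gamma_2$ are constant.

\medskip\noindent\textbf{Polynomiality.}
Let $i\ge1$, and sort the systems in \eqref{E:master} by the set of pieces they involve. Each of the $\binom q\kappa$ sets of size $\kappa$ makes the same contribution $\kappa!\,\bar\theta_{i,\kappa}$, where we define
\begin{equation}\label{E:theta}
\bar\theta_{i,\kappa}:=\frac1{\kappa!}\sum_{S}(-1)^{|S|}\,\bar\gamma_{i-\nu(S)}(S),
\end{equation}
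summed over the systems of rank at most $i$ that involve exactly the pieces $1,\ldots,\kappa$. This finite sum is periodic in $n$ and does not depend on $q$. By Lemma~\ref{L:rank} it contributes only when $2\le\kappa\le2i$. That gives \eqref{E:poly}.

To obtain \eqref{E:types}, collect the systems in \eqref{E:theta} that have the same solution space $\cU$. By \eqref{E:whitney} their signs add up to $\mu(\hat0,\cU)$. Permuting the $\kappa$ pieces produces $\kappa!/|\Aut(\cU)|$ subspaces of type $[\cU]$, and Lemma~\ref{L:rank} gives the range of $\nu$. This proves (b).

\medskip\noindent\textbf{The term $\kappa=2i$.}
By Lemma~\ref{L:rank}, the systems in \eqref{E:theta} are now the perfect matchings of $[2i]$ with one move chosen for each pair. Each has $|S|=\nu(S)=i$. There are $(2i)!/(2^ii!)$ matchings. For a fixed matching the pairs are placed independently, so summing $\alpha(S;n)$ over the choices of moves gives $A_1(n)^i$, whose leading coefficient is $a_{10}^i$. Thus $\bar\theta_{i,2i}=(-a_{10})^i/(2^ii!)$, which is nonzero because $a_{10}>0$. This proves (c), and the case $i=1$ completes (a).

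\medskip\noindent\textbf{The term $\kappa=2$.}
Setting $q=2$ in \eqref{E:poly} shows that $\bar\theta_{i,2}$ is the coefficient of $n^{4-i}$ in $u_\pP(2;n)$. So (d) is Equation~\eqref{E:two}.
\end{proof}

A reader willing to quote that each $\bar\gamma_0(S)$ is a relative volume, hence constant, may skip Section~\ref{convex}. The constancy of $\gamma_1$ and $\gamma_2$ then follows from \eqref{E:master} because $A_1(n)$ has no $n^2$ term, which is how Part~II argues. The convexity argument needs neither fact, and it reaches one coefficient further, as we show next.

\section{Questions, Extensions}\label{last}

\subsection{The fourth coefficient}

Let $\Lambda:=\lcm\{\hatd:m\in\M\}$. Conjecture~II.8.2 predicts that $\gamma_3$ has period $1$ or $\Lambda$.

\begin{cor}\label{C:gamma3}
For $q\ge2$, the quantity $q!\gamma_3+\binom q2a_{12}$ is independent of $n$, and $\gamma_3$ has period exactly $\Lambda$.
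\end{cor}

\begin{proof}
The integral solutions of a nonempty system $S$ are closed under translation, so $\bar\gamma_0(S)$ and $\bar\gamma_1(S)$ are constant by Proposition~\ref{P:convex}. In \eqref{E:master} with $i=3$, only the systems of rank $1$ can therefore contribute a nonconstant term. These are the single equations, and their total is $-\binom q2a_{12}$.

Apart from a constant, $a_{12}$ equals $\sum_m(\hatd-\hatc)\barn(\hatd-\barn)/\hatd^2$. Each summand is nonnegative and vanishes exactly when $\hatd$ divides $n$, since $\hatc=\hatd$ forces $\hatd=1$. So the sum, which repeats modulo $\Lambda$, vanishes exactly at the multiples of $\Lambda$. Its period is therefore $\Lambda$.
\end{proof}

The corollary can also be deduced from Lemma~II.5.1 and Theorem~II.4.2, whose proof uses Ehrhart reciprocity and a theorem of McMullen \cite{McM}. We claim only the elementary proof.

\subsection{Further problems}

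\begin{enumerate}[(a)]
\item By the same reasoning, only systems of rank $1$ or $2$ affect the periodic part of $\gamma_4$. What is its exact period?

\item Section~II.8.1 asks for $\bar\theta_{2,3}$, the one term of $q!\gamma_2$ not evaluated by Theorem~\ref{T:main}(c,d). Equation~\eqref{E:slide} turns each count it needs into a double sum. Does that lead to a compact formula?

\item For which other polygonal boards is the number of translates of every configuration a convex function of $n$?
\end{enumerate}

\section*{Appendix: Dictionary of Notation}

\noindent
\begin{tabular}{ll}
$a_{10},a_{12},a_{13}$ & coefficients of $A_1(n)$ (Proposition~\ref{P:two})\\
$\hatc,\hatd,\barn$ & $\min(|c|,|d|)$, $\max(|c|,|d|)$, $n\bmod\hatd$ (Section~\ref{two})\\
$o_\pP(q;n),\ u_\pP(q;n)$ & labelled, unlabelled counts (Section~\ref{prelim})\\[4pt]
$\alpha(S;n),\ \bar\gamma_j(S)$ & count for a system and its coefficients \eqref{E:ehrhart}\\
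$\alpha^m(n)$ & number of pairs attacking along $m$ (Section~\ref{two})\\
$\gamma_i$ & coefficient of $n^{2q-i}$ in $u_\pP(q;n)$\\
$\bar\theta_{i,\kappa}$ & coefficient of $(q)_\kappa$ in $q!\gamma_i$ \eqref{E:theta}\\
$\kappa,\ \nu$ & number of pieces and rank of a system\\
$\mu$ & M\"obius function \eqref{E:whitney}\\[4pt]
$\cA^q,\ \cL(\cA^q)$ & attack equations, lattice of solution spaces\\
$\M$ & set of basic moves\\
$[\cU],\ \Aut(\cU)$ & type and automorphism group of a subspace\\
$X,\ Y$ & width and height of a configuration \eqref{E:slide}\\
$\Lambda$ & least common multiple of the numbers $\hatd$
\end{tabular}

\end{document}
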